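# A short proof of Hong's spectral multiplier theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong proved a Hörmander multiplier theorem for operators $H=-\Delta+V$ on $\mathbb R^3$ that may have negative eigenvalues. We give a short, self-contained proof that uses the resolvent only at negative real energies. It also gives weak type $(1,1)$, and it needs neither $V\in L^{3/2,\infty}$ nor any hypothesis on the positive spectrum.

## 1. Introduction

Let $\mathcal K_0$ be the closure of the bounded, compactly supported functions on $\mathbb R^3$ in the norm
$$\|V\|_{\mathcal K}=\sup_x\int\frac{|V(y)|}{|x-y|}\,dy .$$
Let $V\in\mathcal K_0$ be real and let $H=-\Delta+V$. Zero is a *resonance* if the equation $\psi+(-\Delta)^{-1}V\psi=0$ has a solution $\psi\notin L^2$ with $\langle x\rangle^{-\sigma}\psi\in L^2$ for all $\sigma>1/2$.

Fix a smooth function $\chi$ supported in $[\frac12,2]$ with $\sum_{N\in2^{\mathbb Z}}\chi(\xi/N)=1$ for $\xi>0$. Let $\lambda_j$ be the negative eigenvalues of $H$, and put
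$$\|m\|_{\mathcal H(s)}=\sum_j|m(\lambda_j)|+\sup_{t>0}\|\chi(\xi)\,m(t^2\xi^2)\|_{W^{s,2}_\xi}.$$
As usual, $m$ is identified on $(0,\infty)$ with its continuous representative. (Under Hong's hypotheses the positive spectrum is absolutely continuous [2], so the choice of representative is immaterial.)

**Theorem.** *Let $V\in\mathcal K_0$ be real, and suppose that zero is neither an eigenvalue nor a resonance of $H$. Let $s>2$ and $\|m\|_{\mathcal H(s)}<\infty$. Then*
$$\|m(H)\|_{L^1\to L^{1,\infty}}\lesssim\|m\|_{\mathcal H(s)},\qquad \|m(H)\|_{L^p\to L^p}\lesssim\|m\|_{\mathcal H(s)}\quad(1<p<\infty).$$

Throughout, implicit constants depend only on $V$, $s$, $\chi$ and the Lebesgue exponents.

### Previous results

Hong [14, Theorem 1.1] proved the $L^p$ bound under two further assumptions: $V\in L^{3/2,\infty}$, and $H$ has no positive eigenvalues or resonances. The theorem above therefore contains his. His proof starts from Stone's formula and inverts $I+V(-\Delta-\lambda-i0)^{-1}$ uniformly in $\lambda\ge0$. It then estimates the difference from the free multiplier by separate series expansions at low, medium and high energy.

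Beceanu and Goldberg [3] lowered the smoothness to $s>3/2$. In [5] they also removed the assumption $V\in L^{3/2,\infty}$ and proved weak type $(1,1)$, still assuming that there are no positive eigenvalues. This is the strongest earlier result I know of. Both proofs rest on kernel bounds for the wave propagator, obtained from an operator-valued Wiener inversion theorem. The heat kernel bounds of [4] come from the same source.

For smaller classes of potentials, the $L^p$ bound follows from the boundedness of the wave operators [1, 18]. For $V\ge0$ there is a short proof by Hebisch [13], and [12] treats general operators with Gaussian heat kernel bounds. Such bounds fail if $H$ has a negative eigenvalue.

### What is new

The main contribution is the proof. We show that Hebisch's scheme works in the presence of negative eigenvalues if $e^{-H/\kappa^2}$ is replaced by
$$A_\kappa=\kappa^2(H+\kappa^2)^{-1}.$$
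For small $\kappa$, the point $-\kappa^2$ lies in the gap *above* the negative eigenvalues. As $\kappa\to0$ the heat operator blows up on the bound states, whereas $A_\kappa$ tends to zero on them. One perturbation argument (Lemma 2) shows that $A_\kappa$ is localized at scale $1/\kappa$, uniformly for small and for large $\kappa$. Intermediate values of $\kappa$ are never needed.

The proof thus uses no limiting absorption principle, oscillatory integral estimate, Wiener theorem, wave or heat kernel bound, or eigenfunction estimate. It does not use the classical multiplier theorem either. Only textbook facts are quoted.

As a by-product, no hypothesis at positive energies is needed, although by [4] that hypothesis is automatic for many potentials. We obtain Hong's full range $s>2$, but not the larger range $s>3/2$ of [3, 5].

The individual devices are known. Conjugation by exponential weights is due to Combes and Thomas [8]. Expanding a function of a localized operator $A$ in terms of $e^{itA}$ goes back to Dixmier [9]. Hebisch [13] used it with a heat operator, and Jensen and Nakamura [15] with a resolvent below the spectrum; see [7, 16] for related arguments. The form of the Calderón–Zygmund argument in Section 5 comes from [13, 11, 6].

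## 2. The operator and the zero-energy hypothesis

For $\kappa\ge0$ let $G_\kappa=(-\Delta+\kappa^2)^{-1}$. It is convolution with
$$g_\kappa(x)=\frac{e^{-\kappa|x|}}{4\pi|x|},\qquad\text{and}\qquad \|g_\kappa\|_q=c_q\,\kappa^{1-3/q}\quad(\kappa>0,\ 1\le q<3).$$
We first recall some standard facts about Kato potentials (compare [17]), with their proofs. Put
$$\eta(\kappa)=\big\|g_\kappa*|V|\big\|_\infty,\qquad \delta(\kappa)=\big\|(g_0-g_\kappa)*|V|\big\|_\infty .$$
Both numbers are at most $\|V\|_{\mathcal K}/4\pi$. The operator $VG_\kappa$ on $L^1$ and its adjoint $G_\kappa V$ on $L^\infty$ have norm at most $\eta(\kappa)$. By Schur's test, so does $|V|^{1/2}G_\kappa|V|^{1/2}$ on $L^2$. Equivalently,
$$\int|V||u|^2\le\eta(\kappa)\big(\|\nabla u\|_2^2+\kappa^2\|u\|_2^2\big).\tag{1}$$
Let $C_0$ denote the continuous functions vanishing at infinity. Then:

* **(a)** $\eta(\kappa)\to0$ as $\kappa\to\infty$, and $\delta(\kappa)\to0$ as $\kappa\to0$.
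* **(b)** The operators $G_\kappa V:L^\infty\to C_0$ and $V:W^{1,2}\to W^{-1,2}$ are compact.

For bounded, compactly supported $V$, (a) follows from $\|g_\kappa\|_1=\kappa^{-2}$ and $0\le g_0-g_\kappa\le\kappa/4\pi$, and (b) follows from the theorems of Arzelà–Ascoli and Rellich. By the bounds above, both properties pass to limits in $\|\cdot\|_{\mathcal K}$.

By (1) and (a), $H$ is self-adjoint as a form sum, with form domain $W^{1,2}$. By (b) and Weyl's theorem, its essential spectrum is $[0,\infty)$. For $u\in D(H)$ and $\kappa>0$,
$$u+G_\kappa Vu=G_\kappa(H+\kappa^2)u.\tag{2}$$
If $\kappa>0$ and $\eta(\kappa)<1$, then
$$(H+\kappa^2)^{-1}f=\sum_{n\ge0}(-G_\kappa V)^nG_\kappa f\qquad(f\in L^2).\tag{3}$$
The series converges in $W^{1,2}$ by (1). It also converges in $C_0$, since $g_\kappa\in L^2$. In particular $D(H)\subset C_0$.

**Lemma 1.** *The operator $I+G_0V$ is invertible on $L^\infty$.*

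*Proof.* The operator $VG_0$ is compact on $L^1$, because its adjoint is compact. By the Fredholm alternative and duality, it suffices to show that $I+VG_0$ is injective on $L^1$.

Let $\varphi\in L^1$ satisfy $\varphi+VG_0\varphi=0$, and put $\psi=G_0\varphi$. Then $V\psi=-\varphi$ and $\psi+G_0V\psi=0$. For $\sigma>1/2$,
$$\|\langle x\rangle^{-\sigma}\psi\|_2\le\|\varphi\|_1\sup_y\|\langle x\rangle^{-\sigma}g_0(x-y)\|_{L^2_x}<\infty .$$
Since zero is not a resonance, $\psi\in L^2$.

To see that $\psi\in D(H)$, fix $\kappa>0$ with $\eta(\kappa)<1$. The identity $G_0=G_\kappa+\kappa^2G_\kappa G_0$ gives $\psi=\kappa^2G_\kappa\psi-G_\kappa V\psi$. Iterating,
$$\psi=\kappa^2\sum_{n=0}^k(-G_\kappa V)^nG_\kappa\psi+G_\kappa(-VG_\kappa)^k\varphi .$$
The last term has $L^2$ norm at most $\|g_\kappa\|_2\,\eta(\kappa)^k\|\varphi\|_1$, which tends to zero. By (3), $\psi=\kappa^2(H+\kappa^2)^{-1}\psi$, that is, $H\psi=0$. Since zero is not an eigenvalue, $\psi=0$, and so $\varphi=0$. ∎

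## 3. The resolvent is localized

For $\kappa>0$ and $y\in\mathbb R^3$, write
$$w(x)=w_{\kappa,y}(x)=e^{\kappa|x-y|/2}.$$
Let $q'$ denote the exponent conjugate to $q$.

**Lemma 2.** *There is $\rho>1$ such that the following holds for every $\kappa$ in $S=(0,1/\rho]\cup[\rho,\infty)$. The point $-\kappa^2$ is not in the spectrum of $H$, and $A_\kappa=\kappa^2(H+\kappa^2)^{-1}$ has the form $A_\kappa f(y)=\int a_y(x)f(x)\,dx$, where*
$$\|w\,a_y\|_q\lesssim\kappa^{3/q'}\qquad(1\le q<3),\tag{4}$$
*uniformly in $\kappa\in S$ and $y\in\mathbb R^3$.*

*Proof.* By the triangle inequality, the kernel of $\widetilde G=w^{-1}G_\kappa w$ satisfies
$$g_{3\kappa/2}(x-z)\le\widetilde G(x,z)\le g_{\kappa/2}(x-z)\le g_0(x-z).$$
Hence, in the operator norm on $L^\infty$,
$$\|\widetilde GV\|\le\eta(\kappa/2),\qquad\|\widetilde GV-G_0V\|\le\delta(3\kappa/2).$$
By (a), $I+\widetilde GV$ tends to $I$ as $\kappa\to\infty$ and to $I+G_0V$ as $\kappa\to0$, uniformly in $y$. Both limits are invertible. So for $\rho$ large, $I+\widetilde GV$ has an inverse on $L^\infty$ that is bounded uniformly in $\kappa\in S$ and $y$.

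Let $u\in D(H)\subset C_0$ and $f=(H+\kappa^2)u$. Dividing (2) by $w$ gives $(I+\widetilde GV)(u/w)=\widetilde G(f/w)$. Since $w(y)=1$, Hölder's inequality yields
$$\kappa^2|u(y)|\le\kappa^2\|u/w\|_\infty\lesssim\kappa^2\|g_{\kappa/2}\|_q\|f/w\|_{q'}\lesssim\kappa^{3/q'}\|f/w\|_{q'}.\tag{5}$$
The case $f=0$ shows that $-\kappa^2$ is not an eigenvalue. It is not in the essential spectrum either, so $A_\kappa$ is bounded on $L^2$.

By (5) with $q=2$, the functional $f\mapsto A_\kappa f(y)$ is represented by some $a_y\in L^2$. Then (4) follows from (5) by duality. ∎

By Lemma 2, the negative spectrum lies in the compact interval $[-\rho^2,-\rho^{-2}]$. It therefore consists of finitely many eigenvalues.

The map $y\mapsto a_y\in L^2$ is bounded and weakly continuous, hence measurable. Since $A_\kappa$ is self-adjoint and preserves real functions, we have $a_y(x)=a_x(y)$ almost everywhere. Thus, as an $L^2$-valued integral,
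$$A_\kappa f=\int f(y)\,a_y\,dy\qquad(f\in L^1\cap L^2).\tag{6}$$

The gap in $S$ is harmless. For every $N>0$ we can, and do, fix
$$\kappa(N)\in S\quad\text{with}\quad \rho^{-1}\le\kappa(N)/N\le\rho .$$

## 4. Functions of the resolvent are localized

Put $\varepsilon=(s-2)/2>0$. If $b$ is supported in $[\frac12,2]$, then $b(\sqrt H/N)$ denotes the function of $H$ whose symbol is $b(\sqrt\lambda/N)$ for $\lambda>0$ and zero for $\lambda\le0$.

**Lemma 3.** *Let $f\in L^1\cap L^2$ vanish outside a set $E$, and let $r\ge0$.*

*(i) For $\kappa\in S$ and $F\in W^{s,2}(\mathbb R)$,*
$$\int_{\operatorname{dist}(x,E)\ge r}|F(A_\kappa)A_\kappa f|\,dx\lesssim(1+\kappa r)^{-\varepsilon}\|F\|_{W^{s,2}}\|f\|_1 .$$

*(ii) For $N>0$ and $b\in W^{s,2}(\mathbb R)$ supported in $[\frac12,2]$,*
$$\int_{\operatorname{dist}(x,E)\ge r}|b(\sqrt H/N)f|\,dx\lesssim(1+Nr)^{-\varepsilon}\|b\|_{W^{s,2}}\|f\|_1 .$$

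*Proof.* (i) Write $A=A_\kappa$. By (6), it suffices to prove that, uniformly in $y$,
$$\int(1+\kappa|x-y|)^\varepsilon\,|F(A)a_y(x)|\,dx\lesssim\|F\|_{W^{s,2}}.\tag{7}$$

The kernel of $wAw^{-1}$ is dominated by the symmetric kernel $e^{\kappa|x-z|/2}|a_z(x)|$. By (4) with $q=1$ and Schur's test, $\|wAh\|_2\le M\|wh\|_2$, with $M$ independent of $\kappa$, $y$ and $h$.

Let $u_t=e^{itA}a_y$ for $t\in\mathbb R$. From (4) with $q=2$ we get
$$\|u_t\|_2\lesssim\kappa^{3/2},\qquad\|wu_t\|_2\lesssim e^{M|t|}\kappa^{3/2}.$$
The first bound uses the unitarity of $e^{itA}$, and the second uses its power series.

Put $R=1+4M|t|$. Apply Cauchy–Schwarz with the first bound on the ball $\kappa|x-y|\le R$, and with the second bound outside it:
$$
\begin{aligned}
\int(1+\kappa|x-y|)^\varepsilon|u_t|\,dx
&\lesssim R^{3/2+\varepsilon}+e^{M|t|}\Big(\int_{|z|>R}(1+|z|)^{2\varepsilon}e^{-|z|}\,dz\Big)^{1/2}\\
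&\lesssim R^{3/2+\varepsilon}+e^{M|t|-R/4}\lesssim(1+|t|)^{3/2+\varepsilon}.
\end{aligned}
$$
By Fourier inversion, $F(A)a_y=\frac1{2\pi}\int\widehat F(t)\,u_t\,dt$. So the left side of (7) is at most a constant times
$$\int(1+|t|)^{3/2+\varepsilon}|\widehat F(t)|\,dt\lesssim\|F\|_{W^{s,2}}\Big(\int(1+|t|)^{1-s}\,dt\Big)^{1/2}.$$
The last integral is finite because $s>2$.

(ii) Let $\kappa=\kappa(N)$, and define
$$F(\tau)=\frac1\tau\,b\Big(\frac\kappa N\sqrt{\frac1\tau-1}\Big)\quad\text{for }0<\tau<1,\qquad F(\tau)=0\quad\text{otherwise}.$$
The number $\tau=\kappa^2/(\lambda+\kappa^2)$ lies in $(0,1)$ exactly when $\lambda>0$. Hence
$$b(\sqrt H/N)=F(A_\kappa)A_\kappa ,$$
and both sides vanish on the negative eigenspaces.

Since $\kappa/N\in[\rho^{-1},\rho]$, the function $F$ is supported in a fixed compact subset of $(0,1)$. Sobolev spaces are preserved by smooth changes of variable and by multiplication by smooth functions, so $\|F\|_{W^{s,2}}\lesssim\|b\|_{W^{s,2}}$ uniformly in $N$. Now apply (i). ∎

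## 5. Proof of the theorem

Normalize $\|m\|_{\mathcal H(s)}=1$, and put $b_N(\xi)=\chi(\xi)m(N^2\xi^2)$, so that $\|b_N\|_{W^{s,2}}\lesssim1$. Sobolev embedding gives $|m|\lesssim1$ on $(0,\infty)$. Since zero is not an eigenvalue,
$$m(H)=\sum_jm(\lambda_j)P_j+T,\qquad T=\sum_{N\in2^{\mathbb Z}}b_N(\sqrt H/N),$$
where the $P_j$ are the finitely many eigenprojections for the $\lambda_j$. The series for $T$ converges strongly on $L^2$, and $\|T\|_{L^2\to L^2}\lesssim1$.

Each $\lambda_j$ corresponds to an isolated nonzero point of the spectrum of $A_\rho$. Hence $P_j=F_j(A_\rho)A_\rho$ for some $F_j\in C_c^\infty(\mathbb R)$. By Lemma 3(i) with $r=0$, $P_j$ is bounded on $L^1$. It remains to show that $T$ has weak type $(1,1)$.

Let $f\in L^1\cap L^2$ and $\alpha>0$. The Calderón–Zygmund decomposition gives disjoint dyadic cubes $Q$, with side lengths $\ell_Q$ and union $\Omega$, such that
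$$|f|\le\alpha\ \text{ a.e. outside }\Omega,\qquad\int_Q|f|\le8\alpha|Q|,\qquad|\Omega|\le\|f\|_1/\alpha .$$
Put $f_Q=f\mathbf 1_Q$, $\kappa_Q=\kappa(1/\ell_Q)$ and $A_Q=A_{\kappa_Q}$. Split $f=f_{\rm g}+f_{\rm b}$, where
$$f_{\rm g}=f\mathbf 1_{\Omega^c}+\sum_QA_Qf_Q,\qquad f_{\rm b}=\sum_Q(I-A_Q)f_Q .$$

**The good part.** For $h\in L^2$ let $h^*=(\mathcal M|h|^{5/3})^{3/5}$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. Since $\mathcal M$ is bounded on $L^{6/5}$, we have $\|h^*\|_2\lesssim\|h\|_2$.

If $y,z\in Q$, then $\kappa_Q|y-z|\lesssim1$. So Hölder's inequality and (4) with $q=5/2$ give
$$|A_Qh(y)|\lesssim\Big(\kappa_Q^3\int e^{-5\kappa_Q|x-y|/6}\,|h(x)|^{5/3}\,dx\Big)^{3/5}\lesssim h^*(z).$$
Therefore
$$|\langle A_Qf_Q,h\rangle|=|\langle f_Q,A_Qh\rangle|\lesssim\alpha|Q|\inf_Qh^*\le\alpha\int_Qh^* .$$
Sum over any finite family of the cubes. By Cauchy–Schwarz and duality,
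$$\Big\|\sum A_Qf_Q\Big\|_2\lesssim\alpha\Big(\sum|Q|\Big)^{1/2}.$$
It follows that the series defining $f_{\rm g}$ and $f_{\rm b}$ converge in $L^2$, and that $\|f_{\rm g}\|_2^2\lesssim\alpha\|f\|_1$. By Chebyshev's inequality,
$$|\{|Tf_{\rm g}|>\alpha/2\}|\lesssim\|f\|_1/\alpha.\tag{8}$$

**The bad part.** We have $b_N(\sqrt H/N)(I-A_Q)=b_{N,Q}(\sqrt H/N)$, where
$$b_{N,Q}(\xi)=b_N(\xi)\,\frac{\theta\xi^2}{1+\theta\xi^2},\qquad\theta=\frac{N^2}{\kappa_Q^2}\le\rho^2(N\ell_Q)^2 .$$
On $[\frac14,4]$, the function $\theta\xi^2/(1+\theta\xi^2)$ and each of its derivatives are $O(\min(1,\theta))$. Hence
$$\|b_{N,Q}\|_{W^{s,2}}\lesssim\min\big(1,(N\ell_Q)^2\big).$$
Points outside the tripled cube $3Q$ are at distance at least $\ell_Q$ from $Q$. So Lemma 3(ii) gives
$$\int_{(3Q)^c}|T(I-A_Q)f_Q|\lesssim\|f_Q\|_1\sum_{N\in2^{\mathbb Z}}\frac{\min(1,(N\ell_Q)^2)}{(1+N\ell_Q)^{\varepsilon}}\lesssim\|f_Q\|_1 .$$
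Let $\Omega^*=\bigcup_Q3Q$. Summing over $Q$, we obtain
$$|\{|Tf_{\rm b}|>\alpha/2\}|\le|\Omega^*|+\frac2\alpha\int_{(\Omega^*)^c}|Tf_{\rm b}|\lesssim\|f\|_1/\alpha.\tag{9}$$

**Conclusion.** By (8) and (9), $T$ has weak type $(1,1)$, and hence so does $m(H)$. Marcinkiewicz interpolation with the $L^2$ bound gives the range $1<p\le2$. Since $m(H)^*=\overline m(H)$, duality gives $2<p<\infty$. ∎
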